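# Łukasiewicz μ-terms: the lines determine the candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mio and Simpson proved that a direct algorithm evaluates every Łukasiewicz μ-term, returning a rational affine piece of the term's function around the input, and that only finitely many pieces can be returned. We give a short proof that uses only the Knaster–Tarski theorem. It rests on one observation: if finitely many lines cover the graph of a monotone map of $[0,1]$, then its least fixed point is $0$ or a point where one of those lines crosses the diagonal. It does not matter where each line is used, or whether the map is continuous. The proof also replaces the original non-elementary bounds by single-exponential ones.

## 1. The theorem and previous proofs

The *μ-terms* are given by

$$t::=x\mid q\,t\mid t\sqcup t\mid t\sqcap t\mid t\oplus t\mid t\odot t\mid \mu y.t\mid \nu y.t\qquad(q\in\mathbb Q\cap[0,1]).$$

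Variables range over $[0,1]$, and $q\,t$ is scalar multiplication. The binders $\mu$ and $\nu$ denote least and greatest fixed points. Each binary connective is the maximum or minimum of two affine expressions, which we call its *branches*:

$$a\sqcup b=\max(a,b),\qquad a\sqcap b=\min(a,b),$$
$$a\oplus b=\min(a+b,\,1),\qquad a\odot b=\max(a+b-1,\,0).$$

We use the Knaster–Tarski theorem [7]: a monotone self-map $g$ of a complete lattice has a least fixed point, which is also the least $y$ with $g(y)\le y$, and dually for greatest fixed points. By induction, a term $t(x_1,\dots,x_n)$ defines a monotone function $[0,1]^n\to[0,1]$. This function may be discontinuous.

A *form* is an affine expression with rational coefficients. A *piece* of $t$ is a pair $C\vdash e$, where $e$ is a form and $C$ is a finite set of strict or non-strict inequalities between forms, such that every $s\in\mathbb R^n$ satisfying $C$ lies in $[0,1]^n$ and has $e(s)=t(s)$.

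**Theorem** ([1, Theorem 5.3], [2, Theorem 3.1]). *There is an algorithm that, given a μ-term $t(x_1,\dots,x_n)$ and $r\in[0,1]^n$, terminates with a pair $C_r\vdash e_r$ such that:*

- **(P1)** *$r$ satisfies $C_r$;*
- **(P2)** *$C_r\vdash e_r$ is a piece of $t$;*
- **(F)** *for fixed $t$, only finitely many outputs occur as $r$ ranges over $[0,1]^n$.*

*The outputs therefore form a finite piecewise affine representation of $t$.*

As in [1], the algorithm uses exact arithmetic and comparisons on real inputs. On rational inputs it is an ordinary algorithm, and it computes the rational number $t(r)$.

### Previous work

- **Iteration through pieces.** Mio and Simpson [1, 2] approach a fixed point through successive pieces of the body. Their proof uses symbolic loop invariants, convexity, two exit cases and a progress argument. Their bounds on the number and size of the pieces are non-elementary.
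- **Quantifier elimination.** They also obtain a computable representation indirectly. They define the graph of $t$ in linear arithmetic, eliminate quantifiers [5], and extract pieces from a disjunctive normal form. This is the shortest earlier argument I know, but the elimination theorem does its main work.
- **Affine equations with side conditions.** Kalorkoti [3] evaluates terms in single-exponential time by solving affine fixed-point equations with inequalities as side conditions. He also shows that the values have polynomial size.
- **Normal forms.** Groote and Willemse [4] solve a more general class of equation systems over the extended reals. They add conditional operators, establish normal forms, and verify explicit elimination formulas.

### What is new

Section 2 is a complete proof of the theorem. To my knowledge, its new ingredient is that a finite list of forms containing the value of $t$ can be read off the syntax *without computing any side conditions* (Lemmas 1 and 2). A fixed point then becomes a minimum or maximum over a known finite list. The proof never analyses the domain of a piece, and it needs no quantifier elimination, normal forms, convexity or progress argument.

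Testing finitely many symbolic points is a familiar idea from quantifier elimination [5, 6], where the points come from the boundaries of regions. Here monotonicity makes those boundaries irrelevant. Solving $y=cy+f$ for $y$ is common to [1–4], and recording comparisons is the standard way to view a program as a linear decision tree.

The later sections are supplements. Mio and Simpson state the theorem for their particular algorithm, so Section 3 gives a short proof for that algorithm too. Section 4 proves the improved bounds, and Section 5 deduces their model-checking result. Their encoding of PCTL is independent of this theorem and is not treated here.

## 2. The proof

Let $g:[0,1]\to[0,1]$ be monotone, with least fixed point $p$. Knaster–Tarski and monotonicity give

$$y<g(y)\le p\qquad\text{for }0\le y<p.\tag{1}$$

**Lemma 1.** *Suppose the graph of $g$ is covered by the graphs of finitely many affine functions. Then each of the least and greatest fixed points of $g$ is $0$, or $1$, or the fixed point of one of these functions whose slope is not $1$.*

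*Proof.* Suppose $p>0$. By the pigeonhole principle, one of the affine functions, $\ell$, agrees with $g$ on a sequence $y_k<p$ tending to $p$. By (1), $y_k<\ell(y_k)\le p$. Taking limits gives $\ell(p)=p$. Since $\ell$ has a fixed point and is not the identity, its slope is not $1$. For the greatest fixed point, apply this to $y\mapsto1-g(1-y)$. ∎

For a form $e=cy+f$, where $c\ne1$ and $f$ does not involve $y$, write $e^y=f/(1-c)$. This is the solution of $y=e$. Define a finite list $K(t)$ of *candidates*, which are forms in the free variables of $t$:

$$
\begin{aligned}
K(x)&=\{x\},\\
K(q\,u)&=\{qa: a\in K(u)\},\\
K(u\circ v)&=\{\text{both branches of }a\circ b: a\in K(u),\ b\in K(v)\},\\
K(\mu y.u)=K(\nu y.u)&=\{0,1\}\cup\{e^y: e\in K(u)\text{ has $y$-coefficient}\ne1\}.
\end{aligned}
$$

Here $\circ$ is any binary connective.

**Lemma 2.** *For every $r\in[0,1]^n$ there is $a\in K(t)$ with $t(r)=a(r)$.*

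*Proof.* Induct on $t$. Variables, scalars and binary connectives are immediate. For $\mu y.u$ and $\nu y.u$, the induction hypothesis says that the lines $y\mapsto e(r,y)$, for $e\in K(u)$, cover the graph of $y\mapsto u(r,y)$. Apply Lemma 1. ∎

The least fixed point is the least $z$ with $u(r,z)\le z$, and by Lemma 2 it is the value of a candidate. Hence

$$(\mu y.u)(r)=\min\{a(r): a\in K(\mu y.u),\ \ 0\le a(r)\le1,\ \ u(r,a(r))\le a(r)\},\tag{2}$$

and dually for $\nu$. This already evaluates terms recursively. To obtain a piece, we carry out the same computation on forms and record the comparisons.

### The algorithm

Fix the input $r$. Keep a global set $C$, initially $\{0\le x_i,\ x_i\le1: 1\le i\le n\}$. To *test* $a\le b$, for forms $a,b$ in $x_1,\dots,x_n$, compare $a(r)$ with $b(r)$ and add to $C$ whichever of $a\le b$ and $b<a$ holds at $r$.

The procedure $E(t,\theta)$ takes a term and a substitution $\theta$ of forms for its free variables. We write $K(t)\theta$ for the list $K(t)$ after this substitution. Lists are scanned in a fixed order. Conjunctions are tested from left to right, stopping at the first failure.

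```
E(z, θ):      return θ(z)
E(q u, θ):    return q·E(u, θ)
E(u∘v, θ):    a := E(u, θ);  b := E(v, θ)
              return the branch of a∘b selected by one test
E(μy.u, θ):   m := 1
              for a in K(μy.u)θ:
                  if 0 ≤ a ≤ m and E(u, θ[y↦a]) ≤ a then m := a
              return m
E(νy.u, θ):   m := 0
              for a in K(νy.u)θ:
                  if m ≤ a ≤ 1 and a ≤ E(u, θ[y↦a]) then m := a
              return m
```

Let $e_r=E(t,\mathrm{id})$, and let $C_r$ be the final set $C$.

### Proof of the theorem

*Termination and (F).* Recursive calls are on proper subterms, and loop lengths depend only on the term. So the algorithm terminates after at most $T$ tests, where $T$ depends only on $t$. It consults $r$ only through tests, so their answers determine the output. There are therefore at most $2^T$ outputs.

*Correct value.* Whenever all entries of $\theta(r)$ lie in $[0,1]$, the form $E(t,\theta)$ has value $t(\theta(r))$ at $r$. This follows by induction on $t$. The first three cases are the definitions of the operations. In the last two, the guards ensure that $a(r)\in[0,1]$ in every recursive call, and the loops compute (2) and its dual. Thus $e_r(r)=t(r)$.

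*(P1).* Only inequalities true at $r$ are recorded.

*(P2).* If $s$ satisfies $C_r$, then $s\in[0,1]^n$, and every test made at $r$ has the same answer at $s$. The two runs are therefore identical, and $e_r(s)=e_s(s)=t(s)$. ∎

The last step also shows that distinct outputs have disjoint domains, so the pieces partition the cube.

**Example.** Take the term from [1],

$$t=\mu x.u,\qquad u=\big(\nu y.\,y\odot(x\oplus\tfrac12)\big)\sqcup\tfrac12,$$

where a constant $q$ abbreviates $q\,\nu z.z$. The inner fixed point has candidates $0$ and $1$, so $K(t)=\{0,\frac12,1\}$. Since $u(0)=\frac12$ and $u(\frac12)=1$, the first two candidates fail, and $t=1$.

**Remark.** Monotonicity is essential in Lemma 1. For any $c\in(0,1)$, the map equal to $1$ on $[0,c)$ and to the identity on $[c,1]$ has least fixed point $c$. Its two lines carry no information about $c$.

## 3. The original algorithm

Inequality (1), together with the idea of repeating a run at another point, also shortens the proof for Mio and Simpson's own algorithm. The progress argument below is theirs. The saving is that it need only be made for numbers, and (P2) then follows without symbolic invariants.

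At a variable, their algorithm returns that variable with the range constraints. At a scalar multiplication, it scales the returned form. At a binary connective, it combines the conditions for the two subterms and adds an inequality selecting a branch. These steps preserve termination, (P1), (P2) and (F). The case of $\nu$ is dual to that of $\mu$.

For $\mu y.u$ at $r$, the algorithm starts with $D=\varnothing$ and $d=0$ and repeats the following round.

1. Recursively obtain a piece $C\vdash e$ of $u$ at $(r,d(r))$. Write $e=cy+f$, and add $C[d/y]$ to $D$.
2. If $c\ne1$, put $X=C[e^y/y]$ and $w=e^y$. If $c=1$, put $X=\{f\le0,\ 0\le f\}$ and $w=d$. If $X$ holds at $r$, return $D\cup X\vdash w$.
3. Otherwise add to $D$ the negation of a member of $X$ that fails at $r$. Write the upper bounds on $y$ in $C$ as $y\le b_i$ or $y<b_i$. Choose $j$ with $b_j(r)$ least, add all inequalities $b_j\le b_i$ to $D$, and set $d:=e[b_j/y]$.

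**Proposition 3.** *This algorithm terminates and satisfies (P1), (P2) and (F).*

*Proof.* Assume the result for $u$. A *relaxed run* at $s\in[0,1]^n$ is a run in which step 1 may use any piece of $u$ whose condition holds at $(s,d(s))$. Consider such a run, and evaluate all parameters at $s$. Let $g=u(s,\cdot)$, with least fixed point $p$.

Suppose a round starts with $0\le d\le p$, as the first does. The set $I=\{y:C(s,y)\}\subseteq[0,1]$ is an interval containing $d$, and $g=e$ on $I$.

- *If $p\in I$, the round returns the value $p$.* Indeed, $e(p)=p$. If $c\ne1$, then $e^y=p$ and $X$ holds. If $c=1$, then $f=0$, so $X$ holds and $g(d)=d$, which forces $d=p$.
- *If $p\notin I$, the new $d$ is at most $p$ and exceeds every point of $I$.* Indeed, $I$ lies below $p$, so (1) gives $y<e(y)\le p$ on $I$. Thus $e$ has no fixed point in $I$, and $X$ fails. We have $b_j=\sup I$. By continuity of $e$, we get $b_j\le e(b_j)\le p$, and the first inequality is strict if $b_j\in I$.

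So a relaxed run never uses a piece twice, and any value it returns is correct.

Actual runs draw their pieces from the finite set of outputs for $u$. They therefore have boundedly many rounds, each with finitely many possible outcomes. This gives termination and (F). Property (P1) holds by construction. Finally, if $s$ satisfies the output condition, then $s\in[0,1]^n$, and the recorded inequalities say that the same sequence of rounds is a relaxed run at $s$. This gives (P2). ∎

## 4. Bounds

We return to the algorithm of Section 2. Let $t$ have $N$ syntax nodes and fixed-point nesting depth $h$. Let $Q$ be the product of the denominators of its scalar occurrences, and put $M=N\,2^{N(h+1)}$.

**Proposition 4.**

1. *There are at most $2^N$ candidates. Each can be written as $(c_0+\sum_{i\ge1}c_ix_i)/k$ with integers satisfying $|k|+\sum_{i\ge0}|c_i|\le2^NQ$. In particular, the value of a closed term has denominator at most $2^NQ$.*
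2. *Each $C_r$ has at most $2n+M^2$ inequalities, and there are at most $(2M^2+1)^n$ outputs.*
3. *For rational $r$, the value $t(r)$ is computable in polynomial space.*

Polynomial size of values and single-exponential evaluation time were already obtained in [3]. Part 2 replaces the non-elementary bounds of [1].

*Proof.* (1) A variable has one candidate, and a scalar does not increase the count. A binary node gives at most twice the product of the counts for its children. A binder adds at most two. Induction gives $2^N$.

Call $|k|+\sum|c_i|$ the *weight* of a representation. Variables, $0$ and $1$ have weight at most $2$. A scalar multiplies the weight by at most its denominator. A branch formed from weights $w,w'$ has weight at most $2ww'$. Passing from $e=(cy+f)/k$ to $e^y=f/(k-c)$ does not increase the weight. Induction gives $2^NQ$.

(2) At a given subterm occurrence $u$, the substitution $\theta$ is determined by one candidate for each enclosing binder. So there are at most $2^{Nh}$ possibilities, independently of $r$. All the lists $K(u)\theta$ together therefore contain at most $M$ forms. Each call $E(u,\theta)$ returns a member of $K(u)\theta$, so every test compares two of these $M$ forms. This bounds $|C_r|$.

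The output is determined by the signs at $r$ of at most $M^2$ differences of forms. Let $F(L,n)$ be the largest number of sign patterns of $L$ affine functions on $\mathbb R^n$. A new hyperplane splits at most $F(L-1,n-1)$ existing sign classes into three, so

$$F(L,n)\le F(L-1,n)+2F(L-1,n-1).$$

With $F(0,n)=F(L,0)=1$, this gives $F(L,n)\le(2L+1)^n$.

(3) Run the algorithm without storing $C$. A candidate is specified by one of at most three choices at each node. Candidates can therefore be generated one at a time in polynomial space, and repetitions do no harm. Every form in use arises from at most $h+1$ successive substitutions of candidates. By (1), it has a representation of weight at most $(2^NQ)^{h+1}$, and hence polynomial bit length. The recursion depth is at most $N$. ∎

## 5. Model checking

A finite rational probabilistic nondeterministic transition system has a finite state set $S$ and finitely many transitions $s\to d$, where each $d$ is a rational probability distribution on $S$. Modal formulas denote vectors in $[0,1]^S$. They are built from variables, rational-valued propositions and their complements, the connectives above (applied pointwise), fixed points in $[0,1]^S$, and the modalities

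$$(\Diamond\varphi)(s)=\max_{s\to d}\sum_{s'}d(s')\varphi(s'),\qquad(\Box\varphi)(s)=\min_{s\to d}\sum_{s'}d(s')\varphi(s').$$

An empty maximum is $0$ and an empty minimum is $1$.

**Corollary 5** ([1, Section 6]). *The value of a closed formula at a state is rational and computable.*

*Proof.* By induction on a formula, we construct for each state a μ-term giving the formula's value there. We use one scalar variable for each pair of a formula variable and a state. The theorem then applies.

Propositions and pointwise connectives are immediate. In the modalities, sums can be written with $\oplus$ because they never exceed $1$.

For fixed points, we must show that the simultaneous least fixed point of $k$ terms is given by $k$ terms. This is Bekić's elimination [8], by induction on $k$. The case $k=1$ is the binder $\mu$. Otherwise write the system as $y=F(y,z)$, $z=G(y,z)$, with $y$ scalar. Put $H(z)=\mu y.F(y,z)$, and let $z^*$ be the least fixed point of $z\mapsto G(H(z),z)$. Terms are closed under capture-avoiding substitution, so by induction $(H(z^*),z^*)$ is given by terms.

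This pair solves the system. If $(y,z)$ is any solution, then $H(z)\le y$, so $G(H(z),z)\le z$. Hence $z^*\le z$ and $H(z^*)\le y$, so the pair is the least solution. Greatest fixed points are dual. ∎
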